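\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\LL}{{\cal L}}

\title{$\mu\tau$ Production with Longitudinal Bosons at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Collider limits on $\mu\tau$ four-fermion operators are derived from $q\bar q\to\mu\tau$, whose cross section grows as $s/\Lambda^4$. We show that this underestimates the signal. The scalar, pseudoscalar and down-type tensor operators contain terms that violate hypercharge. These terms must radiate longitudinal $W$ and $Z$ bosons, so that the inclusive cross section grows at least as $s^3$. We obtain the $\mu\tau$ mass spectrum in closed form for their dimension-8 completion, and show that every other gauge invariant completion gives at least half of the excess. With the dimension-8 form, the multi-TeV signal from these terms at the 14 TeV LHC increases by about $20$--$100\%$. We estimate that limits on their coefficients tighten by factors of up to 1.4 with no new data. At 100 TeV, the yield that the usual calculation gives for the $d\bar d$ tensor operator at $\Lambda=170$ TeV is reached at $\Lambda=500$ TeV, with unitarity imposed. The unitarity cutoff itself scales as $\sqrt{v\Lambda}$ rather than as $\Lambda$.
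\end{abstract}

\section{Introduction}

Neutrino oscillations show that muon and tau number are strongly violated, yet no such violation has been seen among the charged leptons. If its source is heavy, it can appear in the contact interactions
\begin{equation}
\Delta\LL=\frac{4\pi}{\Lambda^2}\,(\bar\mu\,\Gamma\,\tau)(\bar q_i\,\Gamma\,q_j)+{\rm H.c.},
\label{eq:op}
\end{equation}
where $\Gamma$ is scalar ($S$), pseudoscalar ($P$), vector ($V$), axial vector ($A$) or tensor ($T$). Low energy bounds on these operators were collected in Ref.~\cite{black} and have since been much refined \cite{plakias}. Han, Lewis and Sher (HLS) \cite{hls} showed that hadron colliders probe them through $q\bar q\to\mu\tau$. Taking one operator at a time, with five structures and nine flavor pairs, they found an LHC sensitivity of $\Lambda\sim6$--$21$ TeV for 100 fb$^{-1}$.

The search has now been carried out. CMS \cite{cms} and ATLAS \cite{atlas} have each examined the high mass $\mu\tau$ spectrum with about 140 fb$^{-1}$. Following an early recast \cite{cai}, Angelescu, Faroughy and Sumensari (AFS) \cite{afs} gave limits and high luminosity projections for all Lorentz structures. The CMS data were then turned into limits in Refs.~\cite{highpt,descotes}. All of these analyses obtain the signal from the $2\to2$ process.

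The operators in Eq.~(\ref{eq:op}), however, are not invariant under $SU(2)_L\times U(1)_Y$. Some of their chiral terms violate hypercharge, and arise only at dimension 8 or in a nonlinear realization of the symmetry \cite{alonso,cata,murphy,burgess,karmakar,heeck}. It is well known that an interaction of this kind leads to multiple production of longitudinal bosons. The idea has been used to bound the scale of fermion mass generation \cite{appelquist,maltoni,dicus} and to probe Higgs couplings \cite{henning,chang,falkowski,muon}. Refs.~\cite{chang,abu} obtained unitarity bounds that do not depend on unknown higher Higgs couplings, and we follow the same logic. To our knowledge, the effect has not been included in the dilepton signal of four-fermion operators.

In this article we include it. For the 24 HLS operators that contain hypercharge violating terms, we find the additional rate in closed form, together with a lower bound on it that holds for arbitrary Higgs couplings of the operator. For 19 of the other 21 we find a smaller increase, which requires that the operator appear without $SU(2)_L$ partners. The additional events contain the same $\mu\tau$ pair, so an inclusive search gains signal while its background stays the same.

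In Section 2 we derive the cross sections. Section 3 deals with the selection and with the sensitivity at the LHC and at 100 TeV, and we conclude in Section 4. The appendices contain the phase space integrals, the parton moments and the unitarity bounds.

\section{$\mu\tau$ Production with Longitudinal Bosons}

We work at tree level, with massless fermions and the Standard Model scalar sector. As in any contact analysis, operators with derivatives are dropped. For each boson multiplicity we keep the leading term in the energy. By the equivalence theorem \cite{et}, $W_L^\pm$ and $Z_L$ may then be replaced by the Goldstone bosons in
\begin{equation}
H=\begin{pmatrix}\phi^+\\ v(1+\chi)/\sqrt2\end{pmatrix},\qquad \chi=\frac{h+i\phi^0}{v},\qquad v=246\ {\rm GeV}.
\end{equation}
This amounts to switching off the gauge, Yukawa and quartic couplings at fixed $v$, so that only contact diagrams remain. The corrections are of relative order $m_{W,h}^2/E^2$, where $E$ is the boson energy, and of order $\alpha_W$ times logarithms.

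\subsection{Gauge Invariant Completions}

The $S,P,V,A$ operators each consist of four chiral terms, and $T$ of two. Each term has a coefficient of magnitude $c=4\pi/\Lambda^2$, and different terms do not interfere. The spin and color averaged cross section of one term is $\hat\sigma_0=\bar\sigma s$, with
\begin{equation}
\bar\sigma=\frac{c^2}{192\pi}\ \ (S,P),\qquad \frac{c^2}{144\pi}\ \ (V,A),\qquad \frac{c^2}{36\pi}\ \ (T),
\label{eq:sig0}
\end{equation}
in agreement with HLS. The terms that violate hypercharge are
\begin{equation}
(\bar\mu_L\tau_R)(\bar d_{iL}d_{jR}),\qquad
(\bar\mu_L\tau_R)(\bar u_{iR}u_{jL}),\qquad
(\bar\mu_L\sigma^{\mu\nu}\tau_R)(\bar d_{iL}\sigma_{\mu\nu}d_{jR}),
\label{eq:viol}
\end{equation}
and those with $L\leftrightarrow R$. They make up all of a down-type tensor operator and half of every $S$ or $P$ operator. We call this half $S_Y$.

By a completion of such a term we mean any gauge invariant operator, without derivatives, that has the same fermion multiplets, flavors and Lorentz structure and that reduces to the term in the vacuum. Consider the down-type case. The doublets $H$ and $\tilde H=i\sigma_2H^*$ form a basis, so the lepton doublet $\ell$ and the quark doublet $q$ must each be contracted with one of them. The remaining coefficients are $SU(2)_L$ invariant, and hence are functions of $H^\dagger H$. The bilinears $\bar\ell\tau_R$ and $\bar qd_R$ both have $Y=-1/2$, so only one of the four contractions is allowed. The most general completion is therefore
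\begin{equation}
{\cal O}=\frac{2c}{v^2}\,f(y)\,(\bar\ell_\mu H\,\Gamma\,\tau_R)(\bar q_iH\,\Gamma\,d_{jR}),\qquad
y=\frac{2H^\dagger H}{v^2}-1,
\label{eq:comp}
\end{equation}
with $f=1+ay+by^2+\cdots$ and arbitrary complex $a,b,\ldots$. For up-type quarks the second factor is $\bar u_{iR}\tilde H^\dagger q_j$, and the expansion below is the same up to a sign. The terms with $L\leftrightarrow R$ follow by conjugation and relabeling of flavors.

The choice $f=1$ is the dimension-8 operator. The choice $f=1/(1+y)$ is Eq.~(\ref{eq:op}) taken literally in unitary gauge. No choice of $f$ produces a second four-fermion operator in the vacuum, so these terms have no partner that could cancel the radiation.

The part of Eq.~(\ref{eq:comp}) that contains a muon is
\begin{equation}
c\,f(y)\,(\bar\mu_L\Gamma\tau_R)\Big[(1+\chi)^2\,\bar d_{iL}
+\frac{\sqrt2\,\phi^+}{v}(1+\chi)\sum_kV_{ki}\,\bar u_{kL}\Big]\Gamma d_{jR}.
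\end{equation}
We insert $y=2h/v+(h^2+(\phi^0)^2+2\phi^+\phi^-)/v^2$ and list the coefficient of each product of $n$ boson fields, in units of $v^{-n}$:
\begin{equation}
\begin{array}{c|cccccc|ccc}
 & h&\phi^0&h^2&h\phi^0&(\phi^0)^2&\phi^+\phi^-&\phi^+&\phi^+h&\phi^+\phi^0\\ \hline
 & 2(1+a)&2i&1+5a+4b&2i(1+2a)&a-1&2a&\sqrt2&\sqrt2(1+2a)&\sqrt2\,i
\end{array}
\label{eq:vertices}
\end{equation}
Every amplitude is thus a constant times the four-fermion spinor structure. A coefficient $g$ contributes $|g|^2$ to the rate if the bosons are distinct, and $2|g|^2$ if they are identical. Let $N_n$ be the sum over neutral $n$-boson states. Let $N_n'$ be the sum over charged states, for which the left-handed quark is replaced by its doublet partner. Then
\begin{align}
N_1&=4+4|1+a|^2, & N_1'&=2,\nonumber\\
N_2&=22\,\big|a+\tfrac3{11}\big|^2+\tfrac{48}{11}+2|1+5a+4b|^2, & N_2'&=2+2|1+2a|^2,
\label{eq:N}
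\end{align}
where we used $4|1+2a|^2+2|a-1|^2+4|a|^2=22|a+\frac3{11}|^2+\frac{48}{11}$. Hence
\begin{equation}
(N_1,N_1',N_2,N_2')\ \begin{cases}=(8,\,2,\,8,\,4)&\text{for the dimension-8 operator,}\\[2pt]
\ge(4,\,2,\,\frac{48}{11},\,2)&\text{for every completion, entry by entry.}\end{cases}
\label{eq:Nbound}
\end{equation}
The one-boson entries can be checked in unitary gauge. With polarization vector $k^\mu/m_Z$, emission of a $Z$ from the four fermion legs sums to $2\Delta T_3/v$ times the $2\to2$ amplitude, and $|\Delta T_3|=1$ for Eq.~(\ref{eq:viol}). Emission of a $W$ from the left-handed quark gives $g/(\sqrt2m_W)=\sqrt2/v$. Both agree with Eq.~(\ref{eq:vertices}).

For a given initial state and $n$, the distribution of the lepton momenta depends on $f$ only through the factor $N_n$ or $N_n'$. The dimension-8 operator has no terms with $n>2$, and in any other completion such terms can only add events. Each lower bound in Eq.~(\ref{eq:Nbound}) is at least half of the dimension-8 value. For any cuts on the lepton momenta we therefore have
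\begin{equation}
\sigma(\mu\tau+X)-\sigma_{2\to2}\ \ge\ \frac12\,\big[\sigma(\mu\tau+X)-\sigma_{2\to2}\big]_{\rm dim\,8}\,.
\label{eq:half}
\end{equation}
The constant $1/2$ cannot be improved. It is approached for $a=-1$ in the $b\bar b$ channel, where the charged states are negligible, whenever one-boson emission dominates.

The remaining operators ($V$, $A$ and up-type $T$) conserve hypercharge. They can be completed at dimension 6 by adding partners with neutrinos or other quarks, and then no energy-growing radiation is required. Suppose instead that the operator is the only one present in the vacuum, as in HLS. To first order, $\phi^\pm$ is an $SU(2)_L$ rotation of the vacuum. Gauge invariance then fixes its vertex to be $\sqrt2/v$ on each left-handed quark field, exactly as above. Averaged over the chiral terms, each of these operators contains one such field. Thus $N_1'=2$, and dropping all other emissions gives a lower bound on the rate.

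\subsection{Cross Sections}

Let $m$ be the $\mu\tau$ invariant mass, $z=m^2/s$ and $\xi=s/(4\pi v)^2$, where $(4\pi v)^2=9.57$ TeV$^2$. The partonic spectrum with $n$ bosons is (see Appendix A)
\begin{equation}
\frac{d\hat\sigma_n}{dz}=\hat\sigma_0\,N_n\,\xi^n\,K_n(z),
\label{eq:part}
\end{equation}
and likewise with $N_n'$. The kernels are
\begin{align}
K_1&=z(1-z)+\frac\kappa6(1-z)^3,\nonumber\\
K_2&=\frac z2(1-z^2)+z^2\ln z+\frac\kappa{24}\big(1-8z+8z^3-z^4-12z^2\ln z\big),
\label{eq:K}
\end{align}
with $\kappa=0,\frac12,2$ for scalar, vector and tensor currents. Their moments $\omega_n^{(k)}=\int_0^1z^kK_n\,dz$ are
\begin{equation}
\omega_1^{(k)}=\frac{1+\kappa/[(k+1)(k+4)]}{(k+2)(k+3)},\qquad
\omega_2^{(k)}=\frac{1+2\kappa/[(k+1)(k+5)]}{(k+2)(k+3)^2(k+4)}.
\label{eq:omega}
\end{equation}
For example, the dimension-8 operators give
\begin{equation}
\frac{\hat\sigma(q_j\bar q_i\to\mu\tau+X)}{\hat\sigma_0}=
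\begin{cases}1+\frac43\xi+\frac19\xi^2&(S_Y),\\[2pt] 1+2\xi+\frac15\xi^2&(T).\end{cases}
\end{equation}
The radiation costs no power of a gauge coupling, and it doubles the rate once $\sqrt s$ reaches $2$--$3$ TeV.

The faster growth also lowers the unitarity cutoff, which HLS placed at $s\le2\Lambda^2$. For every completion we find (see Appendix C)
\begin{equation}
\sqrt s\le1.41\,\sqrt{4\pi v\Lambda}\quad(S_Y),\qquad \sqrt s\le1.22\,\sqrt{4\pi v\Lambda}\quad(T).
\label{eq:unit}
\end{equation}
A signal at $\Lambda=25$ TeV would thus point to new physics below $11$--$12$ TeV, rather than below 35 TeV.

We now turn to $pp$ collisions at energy $\sqrt S$. Let $\Phi_{ij}=q_i\otimes\bar q_j+q_j\otimes\bar q_i$ be the convolution of the parton densities, as a function of $\tau=s/S$. The charged channels involve
\begin{equation}
\Phi'_{ij}=\tfrac12\big(\Phi_{\tilde\imath j}+\Phi_{i\tilde\jmath}\big),
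\end{equation}
because each quark is left-handed in half of the chiral terms. Here $\tilde\imath$ denotes the sum of the doublet partners of quark $i$, weighted by the squared CKM elements. Summing over both lepton charge assignments, each chiral term contributes
\begin{equation}
\frac{d\sigma}{dm^2}=2\bar\sigma\bigg\{\frac{m^2}{S}\,\Phi\Big(\frac{m^2}S\Big)
+\sum_{n=1}^2\int_{m^2/S}^{\tau_{\max}}d\tau\,(\tau X)^n\,K_n\Big(\frac{m^2}{\tau S}\Big)\big[N_n\Phi(\tau)+N_n'\Phi'(\tau)\big]\bigg\},
\label{eq:had}
\end{equation}
where $X=S/(4\pi v)^2$ and $\tau_{\max}$ is set by the cutoff. The first term is the spectrum used so far.

For $\tau_{\max}=1$, the moments of Eq.~(\ref{eq:had}) factorize. Define $\LL(N)=\int\tau^{N-1}\Phi\,d\tau$, which is a sum of products of Mellin moments of the densities, and define $\LL'(N)$ likewise. The rate weighted by $m^{2k}$ then exceeds its $2\to2$ value by the factor
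\begin{equation}
R_k=1+r_1+r_2,\qquad
r_n=X^n\,\omega_n^{(k)}\,\frac{N_n\LL(k+n+2)+N_n'\LL'(k+n+2)}{\LL(k+2)}.
\label{eq:R}
\end{equation}
$R_0$ refers to the total rate. $R_1$ refers to the tail, since at 14 TeV the weighted $2\to2$ spectrum has an rms mass of $1.6$--$2.9$ TeV, depending on the flavors.

Table~\ref{tab:R} gives both factors, using the analytic moments of Appendix B. At 14 TeV, the tail of the hypercharge violating terms grows by a factor of $1.2$--$2$. Typical boson energies are $0.4$--$0.8$ TeV, so the mass corrections to the excess are small. At 100 TeV, events without a boson are a small minority.

\begin{table}[t]
\caption{Enhancement factors $R_0/R_1$ over the $2\to2$ calculation, without a unitarity cut. Entries without parentheses are for the dimension-8 completion, and any other completion gives at least $(1+R)/2$. For a full $S$ or $P$ operator, the excess $R-1$ is half of that shown for $S_Y$. Entries in parentheses are lower bounds for operators without $SU(2)_L$ partners.}
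\label{tab:R}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&\multicolumn{3}{c|}{14 TeV}&\multicolumn{3}{c|}{100 TeV}\\ \hline
&$S_Y$&$T$&$V,A$&$S_Y$&$T$&$V,A$\\ \hline
$u\bar u$&1.34/1.77&(1.08/1.14)&(1.06/1.12)&69/190&(4.2/7.4)&(3.4/6.6)\\
$d\bar d$&1.34/1.87&1.51/2.05&(1.10/1.26)&70/230&120/300&(5.2/13)\\
$s\bar s$&1.08/1.44&1.13/1.53&(1.02/1.16)&12/95&19/120&(1.9/7.9)\\
$d\bar s$&1.22/1.73&1.34/1.89&(1.06/1.21)&41/180&71/240&(3.7/11)\\
$d\bar b$&1.14/1.56&1.21/1.68&(1.03/1.14)&23/130&38/170&(2.3/7.4)\\
$s\bar b$&1.05/1.29&1.07/1.36&(1.01/1.07)&6.1/52&9.6/68&(1.3/3.9)\\
$u\bar c$&1.23/1.72&(1.07/1.18)&(1.05/1.16)&42/180&(3.8/9.2)&(3.1/8.2)\\
$c\bar c$&1.06/1.38&(1.03/1.19)&(1.02/1.17)&7.3/70&(2.2/9.1)&(1.9/8.1)\\
$b\bar b$&1.03/1.19&1.04/1.23&(1/1)&3.3/25&4.8/32&(1/1)\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Signal Identification and Backgrounds}

\subsection{Signal Reconstruction}

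The collinear reconstruction of the $\tau$ assumes that its decay is the only source of missing momentum. A boson that decays to jets does not spoil this assumption, so $m$ can be measured as before. The CMS selection \cite{cms} asks for a muon, a hadronic $\tau$ and a transverse mass above 120 GeV. It has no jet veto and does not require the leptons to be back to back. It therefore already admits the new events, and the measured data and backgrounds apply unchanged.

Leptonic boson decays can trigger a lepton veto or add missing momentum. To show the size of this loss, we also quote results in which only a fraction $\epsilon=2/3$ is kept per boson, roughly the hadronic branching fraction. This replaces $r_n$ by $\epsilon^nr_n$.

Other selections are less suitable. The jet veto of HLS would remove most of the excess. The cut $\Delta\phi>2.7$ and the $b$-jet veto of ATLAS \cite{atlas} would remove part of it.

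Now consider a test statistic that sums a weight $W(m)\ge0$ over the selected events. Its background distribution does not depend on the signal model. Its expected signal is proportional to $R_W/\Lambda^4$, where $R_W$ is the $W$-weighted integral of Eq.~(\ref{eq:had}) divided by that of its first term. At equal expected signal, the sensitivity to $\Lambda$ is thus multiplied by $R_W^{1/4}$, and that to the coefficient improves by $R_W^{1/2}$. For $W=m^{2k}$ and uniform acceptance, $R_W=R_k$.

\subsection{Sensitivity Reach at the LHC}

AFS quote $2\sigma$ limits $\zeta$ on a vector coefficient in units of $1/v^2$, and rescale them to the other structures by the $2\to2$ cross sections. In the normalization of Eq.~(\ref{eq:op}) this gives
\begin{equation}
\Lambda>v\,\big(4\pi\sqrt M/\zeta\big)^{1/2},\qquad M=\tfrac32\ \ (S_Y),\qquad M=8\ \ (T),
\end{equation}
for flavor changing quark pairs. The radiation replaces $\zeta$ by $\zeta/\sqrt{R_W}$.

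Table~\ref{tab:LHC} applies this to their 3 ab$^{-1}$ projections. We take $W=m^2$, for which the rms mass falls in their bins of $1.2$--$2$ and $2$--$3$ TeV. We also assume an inclusive selection with the same $2\to2$ sensitivity as theirs. The weights of an actual likelihood are not exactly $m^2$, and we have not simulated the acceptance, so the last three columns are estimates. The same factors $\sqrt{R_1}=1.1$--$1.4$ are our estimate of the gain for limits drawn from the existing CMS data.

\begin{table}[t]
\caption{Estimated improvement of the AFS projections \cite{afs}, at $\sqrt S=13$ TeV and with $k=1$. The terms $r_n$ are for the dimension-8 completion. The last column uses Eq.~(\ref{eq:half}) with $\epsilon=1$.}
\label{tab:LHC}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
&&&&\multicolumn{4}{c|}{limit on $10^3\,\zeta$}\\ \cline{5-8}
&rms $m$ (TeV)&$r_1$&$r_2$&AFS&$\epsilon=1$&$\epsilon=2/3$&any completion\\ \hline
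$u\bar c$, $S_Y$&2.5&0.56&0.05&1.6&1.26&1.35&1.40\\
$c\bar c$, $S_Y$&1.6&0.31&0.02&11&9.5&10.0&10.2\\
$b\bar b$, $S_Y$&1.5&0.16&0.01&21&19.5&20.0&20.2\\
$d\bar d$, $T$&2.6&0.81&0.09&1.2&0.87&0.96&1.00\\
$d\bar b$, $T$&2.2&0.53&0.05&3.6&2.86&3.07&3.17\\
$s\bar b$, $T$&1.6&0.29&0.02&11&9.6&10.0&10.2\\ \hline
\end{tabular}
\end{center}
\end{table}

The $u\bar c$ operator is of particular interest. The decays $D^0\to\mu\tau$ and $\tau\to\mu D^0$ are closed, and $S_Y$ has no charged current partner, so colliders provide the direct limit. For this operator and for the $d\bar b$ tensor, the projected reach moves from 24 to 27 TeV when $\epsilon=1$. The dimension-8 cutoff is then above 9 TeV, while the rms partonic energy of the one-boson events is below 4 TeV. For operators with only light quarks, $\tau$ decays remain more sensitive than the LHC.

\subsection{Sensitivity Reach at 100 TeV}

At 100 TeV the unitarity cut must be taken into account, and we can bound its effect with the same moments. By Markov's inequality, the fraction of $n$-boson events with $s>s_{\max}$ is at most $\langle s\rangle_n/s_{\max}$. The mean $\langle s\rangle_n$ follows by raising each Mellin index in the numerator of Eq.~(\ref{eq:R}) by one. With $r_0=1$, the total rate below the cutoff obeys
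\begin{equation}
\frac{\sigma(s<s_{\max})}{\sigma_{2\to2}}\ \ge\ \sum_{n=0}^2r_n\Big(1-\frac{\langle s\rangle_n}{s_{\max}}\Big).
\label{eq:markov}
\end{equation}

Take the dimension-8 $d\bar d$ tensor operator with $\Lambda=500$ TeV. Eq.~(\ref{eq:unitfull}) gives $s_{\max}=1920$ TeV$^2$, and
\begin{equation}
r_n=1,\ 19.6,\ 100,\qquad \langle s\rangle_n=67,\ 372,\ 778\ {\rm TeV}^2\qquad(n=0,1,2).
\end{equation}
The right side of Eq.~(\ref{eq:markov}) is 76. The $2\to2$ cross section is 2.9 ab, or 87 events in 30 ab$^{-1}$, whereas more than 6500 events are produced below the cutoff. The $2\to2$ calculation gives this many only at $\Lambda=170$ TeV. The new events are also harder. Before the cut, the rms $\mu\tau$ mass is 8, 12 and 13 TeV for $n=0$, 1 and 2.

For the $u\bar c$ operator $S_Y$ with $\Lambda=300$ TeV, we find $s_{\max}=1530$ TeV$^2$, $r_n=1,\,8.9,\,32$ and $\langle s\rangle_n=50,\,340,\,752$ TeV$^2$. The rate is enhanced by at least 24, which matches the $2\to2$ yield at $\Lambda=135$ TeV.

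These are comparisons at equal produced yield, since we have not computed the backgrounds at 100 TeV. For pairs of sea quarks the accessible $\Lambda$ is lower, and the cutoff can remove much of the excess shown in Table~\ref{tab:R}. In that case Eq.~(\ref{eq:had}) should be used with the cut in place.

\section{Discussions and Conclusions}

Hadron collider studies of $\mu\tau$ contact interactions have relied on the $2\to2$ cross section. We have shown that for the scalar, pseudoscalar and down-type tensor operators this is only the first term of a series in $s/(4\pi v)^2$, and that gauge invariance forces the next two terms to be present. Eq.~(\ref{eq:had}) gives the resulting mass spectrum. Eq.~(\ref{eq:half}) shows that no choice of Higgs couplings can remove more than half of the dimension-8 excess. At fixed signal yield, and apart from the cutoff and scaling violations, the accessible $\Lambda$ grows asymptotically as $S^{3/4}$ instead of $S^{1/4}$.

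These results are derived at tree level and at leading power in the energy. The numbers depend in addition on a benchmark set of parton densities. At the LHC the gain is modest, up to about 17\% in $\Lambda$ at 13 TeV, and turning it into a formal exclusion requires a detector level recast. At 100 TeV the gain at equal yield is a factor of $2$--$3$ in our two examples.

We obtain no improvement for operators that are gauge invariant at dimension 6 and come with all of their partners. Also, as in HLS, use of the contact form up to the unitarity bound presumes strong coupling. In a weakly coupled model the new particles would appear earlier.

Finally, a selection that keeps the additional jets can also look for the boosted boson among them. At the order considered here, a $Z_L$ is radiated by the hypercharge violating terms and not by the others, at the fixed rate in Eq.~(\ref{eq:vertices}). If a $\mu\tau$ signal is found, this would distinguish operators whose $2\to2$ mass spectra are identical.

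\appendix

\section{Phase Space Integrals}

Let $p_{1,2}$ be the quark momenta and $k_{1,2}$ the lepton momenta, with $Q=k_1+k_2$ and $s_{ab}=2p_a\cdot k_b$. For one chiral term, the squared spinor structures are
\begin{equation}
S:\ \ s\,m^2,\qquad V:\ \ 4s_{11}s_{22}\ \ {\rm or}\ \ 4s_{12}s_{21},\qquad
T:\ \ 16\,(2s_{11}s_{22}+2s_{12}s_{21}-s\,m^2).
\end{equation}
None of these uses four-fermion momentum conservation. The tensor amplitude is proportional to $\langle p_1k_1\rangle\langle p_2k_2\rangle+\langle p_1k_2\rangle\langle p_2k_1\rangle$. Its square follows from the Schouten identity, which equates the difference of the two products to $\langle p_1p_2\rangle\langle k_1k_2\rangle$.

Averaging over the lepton direction at fixed $Q$ gives $\langle k_1^\mu k_2^\nu\rangle=(m^2g^{\mu\nu}+2Q^\mu Q^\nu)/12$. Since $4(p_1\cdot Q)(p_2\cdot Q)=s(m^2+Q_T^2)$, where $Q_T$ is transverse to the beam, we have
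\begin{equation}
\langle s_{11}s_{22}\rangle=\langle s_{12}s_{21}\rangle=\frac s6\,(2m^2+Q_T^2).
\end{equation}
Each structure is therefore proportional to $s(m^2+\kappa Q_T^2)$, with $\kappa=0,\frac12,2$. The two-lepton phase space is $1/8\pi$ for any $m$, so
\begin{equation}
\frac{\hat\sigma_n}{\hat\sigma_0}=\frac{N_n}{v^{2n}}\int\prod_{l=1}^n\frac{d^3q_l}{(2\pi)^32E_l}\ \frac{m^2+\kappa Q_T^2}{s},
\end{equation}
where $q_l$ are the boson momenta. In the partonic rest frame, $Q_T^2$ averages to $\frac23|{\bf Q}|^2$.

For $n=1$, we have $|{\bf Q}|=\sqrt s\,(1-z)/2$ and the measure is $s(1-z)\,dz/16\pi^2$. This gives $K_1$.

For $n=2$, let the boson pair have squared mass $ws$, and put $\lambda=(1+z-w)^2-4z$. Then $|{\bf Q}|^2=s\lambda/4$ and the measure is $s^2\lambda^{1/2}\,dw\,dz/(16\pi^2)^2$, with $0\le w\le(1-\sqrt z)^2$. Hence $K_2=\int dw\,(z\lambda^{1/2}+\kappa\lambda^{3/2}/6)$. The substitution $u=1+z-w$ yields
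\begin{equation}
\int dw\,\lambda^{1/2}=\frac{1-z^2}{2}+z\ln z,\qquad
\int dw\,\lambda^{3/2}=\frac{1-8z+8z^3-z^4}{4}-3z^2\ln z,
\end{equation}
which gives $K_2$. Eq.~(\ref{eq:omega}) follows by integrating term by term.

\section{Parton Moments}

We use the Les Houches benchmark input \cite{giele} at $\mu^2=2$ GeV$^2$, where $\alpha_s=0.35$:
\begin{gather}
xu_v=5.1072\,x^{0.8}(1-x)^3,\qquad xd_v=3.06432\,x^{0.8}(1-x)^4,\qquad xg=1.7\,x^{-0.1}(1-x)^5,\nonumber\\
x\bar d=0.1939875\,x^{-0.1}(1-x)^6,\qquad \bar u=(1-x)\bar d,\qquad s=\bar s=0.2\,(\bar u+\bar d).
\end{gather}
The moments $q(N)=\int_0^1x^{N-1}q\,dx$ are Beta functions. We evolve them at leading order, with $n_f=4$ up to 4.5 GeV and $n_f=5$ above. The heavy quark densities start from zero.

Over an interval of fixed $n_f$, put $t=(2/\beta_0)\ln[\alpha_s(\mu_1)/\alpha_s(\mu_2)]$ with $\beta_0=11-2n_f/3$. The quark singlet $\Sigma$, the gluon and each active quark or antiquark then obey
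\begin{gather}
\begin{pmatrix}\Sigma\\ g\end{pmatrix}_{\!t}=\exp\bigg[t\begin{pmatrix}\gamma_{qq}&2n_f\gamma_{qg}\\ \gamma_{gq}&\gamma_{gg}\end{pmatrix}\bigg]\begin{pmatrix}\Sigma\\ g\end{pmatrix}_{\!0},\qquad
q_t=e^{\gamma_{qq}t}q_0+\frac{\Sigma_t-e^{\gamma_{qq}t}\Sigma_0}{2n_f},\\
\gamma_{qq}=\frac43\Big[\frac32+\frac1{N(N+1)}-2S_1\Big],\qquad
\gamma_{qg}=\frac{N^2+N+2}{2N(N+1)(N+2)},\qquad
\gamma_{gq}=\frac{4(N^2+N+2)}{3N(N^2-1)},\nonumber\\
\gamma_{gg}=6\Big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1\Big]+\frac{11}2-\frac{n_f}3,\qquad S_1=\sum_{j=1}^N\frac1j.\nonumber
\end{gather}
The four-flavor interval has $t=0.1032$. The five-flavor interval has $t=0.2585$ up to $\mu=2$ TeV, which we use for the LHC. It has $t=0.3078$ up to $\mu=15$ TeV, which we use for $\sqrt S=100$ TeV. The results are in Table~\ref{tab:mom}.

\begin{table}[t]
\caption{The moments $10^N\,q(N)$. For $s$, $c$ and $b$, the quark and antiquark moments are equal.}
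\label{tab:mom}
\begin{center}
\begin{tabular}{|c|c|ccccccc|}\hline
$\mu$&$N$&$u$&$\bar u$&$d$&$\bar d$&$s$&$c$&$b$\\ \hline
2 TeV&2&21.18&3.653&11.12&3.870&2.684&1.966&1.574\\
&3&39.77&1.898&15.59&2.220&1.250&0.710&0.502\\
&4&123.2&2.623&40.46&3.353&1.712&0.861&0.576\\
&5&486.1&5.569&138.8&7.706&3.695&1.733&1.126\\ \hline
15 TeV&2&19.78&3.724&10.57&3.923&2.837&2.179&1.819\\
&3&34.77&1.737&13.68&2.019&1.172&0.702&0.520\\
&4&103.8&2.291&34.15&2.906&1.523&0.807&0.567\\
&5&398.5&4.713&113.9&6.464&3.177&1.570&1.072\\ \hline
\end{tabular}
\end{center}
\end{table}

The luminosity moments are $\LL_{ij}(N)=q_i(N)\bar q_j(N)+q_j(N)\bar q_i(N)$. For $\LL'$ we take $|V_{us}|^2=|V_{cd}|^2=0.05$ and $|V_{ud}|^2=|V_{cs}|^2=0.95$, and we give the $b$ quark no partner in the proton.

As an example, consider the $d\bar d$ tensor at 14 TeV, where $X=20.47$. In units of $10^{-6}$,
\[
\LL(3)=69.2,\qquad \LL(4)=2.71,\qquad \LL'(4)=4.95,\qquad \LL(5)=0.214,\qquad \LL'(5)=0.431.
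\]
With $\omega_1^{(1)}=1/10$ and $\omega_2^{(1)}=1/180$, Eq.~(\ref{eq:R}) gives $R_1=1+0.93+0.12=2.05$.

The benchmark input is a simplified stand-in for a global fit, and we assign it no error band. For $\Lambda=2$ TeV it gives $2\to2$ scalar cross sections of 155, 86, 98 and 4.9 pb for $u\bar u$, $d\bar d$, $u\bar c$ and $b\bar b$ at 14 TeV. HLS found 120, 72, 80 and 2.4 pb with CTEQ6L and a unitarity cut. The overall normalization cancels in $R_k$. Changing $\mu$ from 2 to 15 TeV at fixed $S$ lowers the individual $r_n$ by roughly $10$--$30\%$.

\section{Partial Wave Unitarity Bounds}

Take the color singlet quark-antiquark state with the helicities selected by one chiral term. The operator annihilates this pair at a point. Whatever the final state, it therefore acts in a single partial wave, with $J=0$ for the scalar and $J=1$ for the tensor. Unitarity requires
\begin{equation}
\sigma_{\rm inel}\le\frac{4\pi(2J+1)}{s}.
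\end{equation}
Undoing the spin and color averages multiplies Eq.~(\ref{eq:sig0}) by 12, and the singlet projection supplies another factor of 3.

The same initial state also produces a neutrino in place of the left-handed lepton, together with a $\phi^\pm$. By the symmetry of Eq.~(\ref{eq:comp}) between its two doublets, these channels have the weights $N_n'$. Further final states can only strengthen the bound. With $c=4\pi/\Lambda^2$ we obtain
\begin{equation}
s^2\Big[1+(N_1+N_1')\,\omega_1^{(0)}\xi+(N_2+N_2')\,\omega_2^{(0)}\xi^2\Big]\le\eta\,\Lambda^4,
\label{eq:unitfull}
\end{equation}
where $(\eta,\omega_1^{(0)},\omega_2^{(0)})=(\frac43,\frac16,\frac1{72})$ for the scalar and $(\frac34,\frac14,\frac1{40})$ for the tensor. Without the color factor and the radiation, the scalar case reduces to $s\le2\Lambda^2$, as in HLS.

In Section 3 we use Eq.~(\ref{eq:unitfull}) with the dimension-8 values $N_1+N_1'=10$ and $N_2+N_2'=12$. For an arbitrary completion, Eq.~(\ref{eq:Nbound}) gives $N_2+N_2'\ge70/11$. Keeping only this term,
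\begin{equation}
\sqrt s\le\bigg(\frac{11\,\eta}{70\,\omega_2^{(0)}}\bigg)^{1/8}\sqrt{4\pi v\Lambda},
\end{equation}
which is Eq.~(\ref{eq:unit}).

\end{document}
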